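\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\len}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Periodic cusps have bounded height]{Periodic cusps of Thurston maps with four postcritical points have explicitly bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floyd, Parry and Pilgrim bounded the heights of the cusps fixed by the pullback map of a nearly Euclidean Thurston map with a presentation of size $C$. Their bound is doubly exponential in a quantity which they could not estimate. We give an explicit bound which holds for all periodic cusps, whatever their period, and we show that every orbit falls below it in logarithmic time. In the presence of an obstruction, some of these statements hold up to twisting about it. In bounded degree the bound is $\exp(O(\log^2C))$, which is optimal. The proof applies to all non-Euclidean Thurston maps with four postcritical points. In particular it makes the finite curve attractor of Bartholdi, Dudko and Pilgrim effective and extends it, up to twisting, to obstructed maps.
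\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F\colon S^2\to S^2$ be a \emph{Thurston map}, that is, a postcritically finite orientation-preserving branched covering of degree $D\ge2$. We assume throughout that its postcritical set $P$ has four points. We also assume that $F$ is \emph{non-Euclidean}: some critical point is multiple or belongs to $P$. When all critical points are simple, $F$ is called a \emph{nearly Euclidean Thurston} (NET) map \cite{CFPP}. Up to equivalence, a NET map is given by a presentation diagram built on two integer vectors. The larger of their lengths is the \emph{geometric size} of the diagram \cite[\S1]{FPP}. If this size is at most $C$, then $D\le C^2$.

Identify $(S^2,P)$ with the square pillowcase and its Teichm\"uller space with the upper half-plane $\bbH$. Pulling back complex structures gives a holomorphic map $\sigma\colon\bbH\to\bbH$. Classes of essential nonperipheral simple closed curves correspond to \emph{cusps} $t\in\overline\bbQ=\bbQ\cup\{\infty\}$, the curve of $t$ having slope $-1/t$. The \emph{height} of a reduced fraction $p/q$ is $\height(p/q)=\max\{|p|,|q|\}$.

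The essential nonperipheral preimages of the curve of $t$ all lie in one class. We denote its cusp by $t'$, and we put $t'=\odot$ if there are no such preimages. The \emph{multiplier} $\delta(t)$ is the sum of the reciprocals of their degrees. The orbit of $t$ is $t_0=t$, $t_{j+1}=t_j'$, where $\odot'=\odot$. An \emph{obstruction} is a cusp $e$ with $e'=e$ and $\delta(e)\ge1$. By W.~Thurston's theorem \cite{DH}, either $\sigma$ has a fixed point in $\bbH$, and $F$ is equivalent to a rational map, or there is an obstruction, but not both. The fixed point or obstruction is unique. We call it the \emph{center} and denote it by $o$.

For a NET map of size at most $C$, Floyd, Parry and Pilgrim \cite[Theorem 1.1]{FPP} proved that fixed cusps satisfy
\[ \height(t)\le (AC)^{9\cdot19^N},\qquad N\lesssim(1-c(\mathcal H))^{-1}\log C. \]
Here $c(\mathcal H)<1$ is a contraction constant of the Hurwitz class of $F$, for which they had no estimate. If there is an obstruction with multiplier $1$, their theorem bounds only that cusp.

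Longer cycles have been treated by other means. Bartholdi, Dudko and Pilgrim \cite{BDP} proved that if $F$ is rational, then all orbits are attracted to a finite set. Their proof is by contradiction and does not locate that set. Bonk, Hlushchanka and Lodge \cite{BHL} locate it for certain families. The dynamics of some quadratic NET maps, including obstructed ones, is described in \cite[Theorem 8]{FKK}.

Our main result bounds all periodic cusps of all these maps. To state it, let $n(t)$ be the least common multiple of the degrees of the components of the preimage of the curve of $t$, and put
\[ W=4\max\{D,\ \max_t n(t)\},\qquad V=\log W,\qquad \Delta=d(i,\sigma(i)), \]
where $d$ is hyperbolic distance. For a NET map all these components have the same degree \cite[Theorem 4.1]{CFPP}, so $W=4D$. In general their degrees form a partition of $D$, so $V\lesssim\sqrt{D\log D}$ by Landau's theorem \cite{L}. If $o$ is an obstruction, let $T$ be the $n(o)$th power of the Dehn twist about it. A \emph{twist} of $t$ is a cusp $T^jt$ with $j\in\bbZ$.

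\begin{thm}[Height bound for periodic cusps]\label{thm:main}
There is a universal constant $A$ with the following property. Let $F$ be a non-Euclidean NET map of degree $D$, given by a diagram of geometric size at most $C$. Define $H$ by
\[ \log H=AD\log^2C+\exp(AD\log^2D). \]
\begin{enumerate}
\item If $k\ge1$ and $t_k=t$, then $\log\height(t)\le Ak^2D\log^2C$.
\item Every periodic cusp, of any period, has height at most $H$.
\item For every cusp $t$ and every $j\ge D^A(\log\height(t)+\log^2C)$, either $t_j=\odot$ or $\height(t_j)\le H$.
\end{enumerate}
If $F$ has an obstruction with multiplier $1$, then the bounds in (1) and (2) apply to some twist of the cusp. If $F$ is obstructed, then the bound in (3) applies to some twist of $t_j$.

The same statements hold for every non-Euclidean Thurston map with four postcritical points, with $\log C$, $\log D$ and $D^A$ replaced by $\Delta+V$, $V$ and $W^A$.
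\end{thm}

No compactness argument enters the proof, so $A$ is effective.

\begin{cor}[Periodic curves are computable]\label{cor:compute}
A non-Euclidean NET map has finitely many periodic cusps, unless it has an obstruction with multiplier $1$, in which case it has finitely many up to twisting. There is an algorithm which lists them, given a presentation diagram.
\end{cor}

We add three remarks on sharpness.
\begin{enumerate}
\item Section 8 of \cite{FPP} constructs quadratic NET maps of size at most $n+2$ whose obstructions have height $n^{(\log_2n)/2+O(1)}$, for all large $n\equiv2\bmod 3$. So among NET maps of degree at most a fixed $D\ge2$ and size at most $C$, the largest height in statement 1 with $k=1$, and also in statement 2, is $\exp(\Theta(\log^2C))$. Without any restriction on the degree, statement 1 gives the bound $\exp(AC^2\log^2C)$ for fixed cusps.
\item Twisting cannot be omitted. An obstruction with multiplier $1$ may be accompanied by infinitely many fixed cusps \cite[\S1]{FPP}, and obstructed maps may have wandering cusps \cite[Theorem 8]{FKK}.
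\item We do not determine the true dependence on the degree. We neither prove nor disprove that $\log H\lesssim\log^2C$ holds uniformly in $D$. Nor do we know whether the second term of $\log H$ can be made polynomial in $D$.
\end{enumerate}

The proof has three ingredients, each valid for general $F$. For $t=p/q$ put
\[ \ell_t(z)=\frac{|qz-p|^2}{\im z},\qquad \dep(z)=\max_t\frac1{\ell_t(z)}. \]
We measure the separation of points and cusps by
\[ \len zy=d(z,y),\qquad \len zt=\log\ell_t(z),\qquad \len{p/q}{p'/q'}=2\log|pq'-p'q|. \]
Thus $\len it=2\log\height(t)+O(1)$. The first ingredient gives $1-c(\mathcal H)\gtrsim1/D$, which is the estimate missing from \cite{FPP}.

\begin{thm}[Quantitative contraction]\label{thm:contract}
For every $z\in\bbH$, the hyperbolic derivative of $\sigma$ satisfies $1-\|d\sigma(z)\|\gtrsim D^{-1}\dep(z)^{-2}$.
\end{thm}

\begin{thm}[Cusps of small period have small height]\label{thm:small}
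The center satisfies $\len io\lesssim D(\Delta+V)^2$. If $k\ge1$ and $t_k=t$, then $\len it\lesssim k^2D(\Delta+V)^2$, after replacing $t$ by a twist if $o$ is an obstruction with multiplier $1$.
\end{thm}

\begin{thm}[Orbits are attracted to the center]\label{thm:attract}
There are numbers $\eta\gtrsim W^{-7}$ and $M\ge1$, with $\log M\lesssim DV^2$, such that for every cusp $t$ and every $j\ge0$ with $t_j\notin\{\odot,o\}$,
\[ \len o{t_j}\le\max\{\len ot-\eta j,\,0\}+M. \]
\end{thm}

Several ideas are borrowed. Counting the passages of a geodesic through the thick part of $\bbH$ is the method of \cite[\S6]{FPP}. For two cusps, inequality \eqref{eq:pair} below is a quantitative form of Parry's Lipschitz condition \cite[\S5]{Pa}. Theorem \ref{thm:attract} uses two devices from \cite{BDP}: multipliers of consecutive cusp excursions are estimated in pairs, and one looks for a time with as many large excursions as possible. We replace the limiting argument of \cite{BDP} by a finite induction on scales, choosing times in the manner of Pliss \cite{Pl}.

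\medskip\noindent{\bf Organization.} Section \ref{sec:notation} fixes notation, and Section \ref{sec:derive} deduces Theorem \ref{thm:main} and Corollary \ref{cor:compute} from the ingredients. Section \ref{sec:contract} proves Theorem \ref{thm:contract}. Section \ref{sec:cusps} describes $\sigma$ near a cusp. Theorems \ref{thm:small} and \ref{thm:attract} are proved in Sections \ref{sec:small} and \ref{sec:attract}.

\section{Notation}\label{sec:notation}

{\bf Constants.} The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal. Note that $W\ge8$ and $V>2$.

{\bf Cusps and horoballs.} The point $z\in\bbH$ represents the quotient of $\bbC$ by the maps $\zeta\mapsto\pm\zeta+2\omega$, with $\omega\in\bbZ+z\bbZ$. This pillowcase has area $2\im z$, and the curve of $t$ has extremal length $2\ell_t(z)$ on it. By \emph{coordinates at $t$} we mean a change of variable in $\mathrm{PSL}_2(\bbZ)$ which carries $t$ to $\infty$. In such coordinates $\ell_t(z)=1/\im z$, the Dehn twist $T_t$ acts by $z\mapsto z+2$, and $\dep(z)=\im z$ whenever $\im z\ge1$.

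Distinct cusps satisfy $\ell_s\ell_t\ge1$. So the horoballs $B_t=\{\ell_t<1/2\}$ are at mutual distance greater than $1$. The complement of their union is the \emph{thick part}. It contains $i$.

{\bf Lengths.} For $\alpha\in\bbH\cup\overline\bbQ$ put $b_\alpha(z)=\len z\alpha$. This function is $1$-Lipschitz, and it decreases at unit speed along geodesics heading to $\alpha$. We have
\[ \len\alpha\beta\le b_\alpha(z)+b_\beta(z), \]
with equality when $z$ is on the geodesic from $\alpha$ to $\beta$. The pairing is symmetric, and $\len tt=-\infty$ for a cusp $t$.

\begin{lemma}\label{lem:near}
Let $z$ lie on the geodesic from $\alpha$ to $\beta$. If $x\in\bbH$ satisfies $b_\alpha(x)\le b_\alpha(z)+r$ and $b_\beta(x)\le b_\beta(z)+r$, then $d(x,z)\le r+2$.
\end{lemma}

\begin{proof}
Let $y$ be the projection of $x$ to the complete geodesic. By symmetry, assume that $z$ is between $\alpha$ and $y$. The hyperbolic Pythagorean theorem, or its limit when $\alpha$ is a cusp, gives
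\[ b_\alpha(x)\ge b_\alpha(y)+d(y,x)-\log4=b_\alpha(z)+d(z,y)+d(y,x)-\log4. \]
Hence $d(x,z)\le r+\log4$.
\end{proof}

{\bf Lifting twists.} Let $\delta_k(t)=\delta(t_0)\cdots\delta(t_{k-1})$, which is $0$ exactly when $t_k=\odot$. The twist $T_t^{n(t)}$ lifts under $F$ to $T_{t'}^{n(t)\delta(t)}$; see \cite{KPS} or \cite[Theorem 7.1]{CFPP}. Iterating, there is a positive integer $n\le W^k$ such that $n\delta_k(t)\in\bbZ$ and
\begin{equation}\label{eq:twist}
\sigma^k\circ T_t^{n}=T_{t_k}^{n\delta_k(t)}\circ\sigma^k,
\end{equation}
where the twist on the right is omitted if $t_k=\odot$. Therefore either $\delta_k(t)=1$ or $|\delta_k(t)-1|\ge W^{-k}$. If $o$ is an obstruction with multiplier $1$, then $T$ commutes with $\sigma$ and with the map $t\mapsto t'$.

When $t_k\ne\odot$ we put $\lambda_k(t)=\log\delta_k(t)$, so that $|\lambda_k(t)|\le kV$. For $z\in\bbH$ we put $z'=\sigma(z)$ and $\lambda_k(z)=0$. We write $\lambda=\lambda_1$. In all cases $o'=o$ and $\lambda(o)\ge0$.

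\section{Deriving the height bound}\label{sec:derive}

Besides the three ingredients, this section uses the normal form of Lemma \ref{lem:normal}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove the version for general maps. Indeed, let $F$ be a NET map. If $\sigma$ is constant, then every cusp maps to $\odot$ and there is nothing to prove. Otherwise the bounded displacement theorem of \cite[\S5]{FPP} states that $\Delta\le30\log(5C)+\log16$. Since $C\ge\sqrt2$ and $W=4D$, we get $\Delta+V\lesssim\log C$, $V\le3\log D$ and $W\le D^3$.

Put $\Omega=D(\Delta+V)^2$. Theorem \ref{thm:small} gives statement 1, together with $\len io\lesssim\Omega$. The latter bounds the height of $o$ when $o$ is a cusp. It also gives
\[ \len ot\le\len io+\len it\lesssim\Omega+\log\height(t). \]
So Theorem \ref{thm:attract} has two consequences, provided that $A$ is large. For $j$ as in statement 3, either $t_j\in\{\odot,o\}$ or $\len o{t_j}\le M$. Also, every periodic cusp $t\ne o$ satisfies $\len ot\le M$. It remains to convert the inequality $\len ot\le M$ into $\log\height(t)\lesssim\Omega+M$.

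If $o\in\bbH$, this follows from $\len it\le d(i,o)+\len ot$.

Now let $o$ be a cusp. Choose coordinates at $o$ in which the basepoint $i$ becomes a point $z_*$ with $|\re z_*|\le1/2$. Then $\im z_*=e^{-\len io}\le1$. The cusp $t$ becomes a fraction $x$ whose denominator $q$ satisfies $q^2=e^{\len ot}\le e^M$. Hence
\begin{equation}\label{eq:convert}
\len it=\log\frac{q^2|z_*-x|^2}{\im z_*}\le M+2\log(|x|+2)+O(\Omega).
\end{equation}
After twisting, $|x|\le n(o)\le W$. This proves statement 3, and it proves statement 2 when $\delta(o)=1$.

Finally suppose that $\delta=\delta(o)>1$. In a cycle other than $\{o\}$, choose the cusp $t$ for which $|x|$ is largest. Let $x'$ be the coordinate of $t'$, and let $\zeta=\sigma(x+2i)$. By Lemma \ref{lem:normal},
\[ |\zeta-x'|\le\ell_{t'}(\zeta)\le W\ell_t(x+2i)\le2We^M,\qquad |\zeta-\delta x-\sigma(2i)|\le W^2. \]
Moreover $d(2i,\sigma(2i))\le2d(2i,z_*)+\Delta\lesssim\Omega$, so $|\sigma(2i)|\le e^{O(\Omega)}$. Therefore
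\[ |x|/W\le(\delta-1)|x|\le\delta|x|-|x'|\le e^{O(\Omega+M)}. \]
Now \eqref{eq:convert} bounds the height of every cusp in the cycle. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compute}]
Finiteness is statement 2. Let $N$ be the number of cusps of height at most $H$. We claim that every period is at most $N$. This is clear unless $o$ is an obstruction with multiplier $1$. In that case a periodic cusp $t$ satisfies $t_k=T^jt$ for some $j$ and some $1\le k\le N$. Since $T$ commutes with the dynamics and has no finite orbit other than $\{o\}$, periodicity forces $t_k=t$. So it suffices to compute the first $N$ iterates of each cusp of height at most $H$, using the algorithm of \cite[\S5]{CFPP}.
\end{proof}

\section{How degree controls contraction}\label{sec:contract}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
The Schwarz--Pick lemma for derivatives (Golusin's inequality; see \cite{B}) implies that
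\[ 1-\|d\sigma(z)\|\ge\tfrac12e^{-2d(z,y)}\bigl(1-\|d\sigma(y)\|\bigr). \]
Every $z$ is within distance $\log\dep(z)+2$ of the $\mathrm{PSL}_2(\bbZ)$-orbit of $i$. So we may assume that $z$ represents the square pillowcase of side $1$, and we must prove that $1-\|d\sigma(z)\|\gtrsim1/D$.

Let $X$ be the sphere with the flat structure pulled back by $F$. It has area $2D$, and its flat coordinate $\zeta$ is defined up to sign and translation. Let $Q=\phi\,d\zeta^2$ be a quadratic differential on $X$ with simple poles at $P$ and no other poles. It has no zeros. We scale it so that $\int_X\phi\ge0$, all integrals over $X$ being taken with respect to flat area. The coderivative of $\sigma$ is the pushforward of quadratic differentials \cite{DH}, and $F_*Q$ is a constant multiple of $d\zeta^2$. Hence $\|d\sigma(z)\|=\int\phi\big/\int|\phi|$.

Let $\psi=\sqrt\phi$, which is defined up to sign, and let $\cE=\int_X(\im\psi)^2$. Since $|\phi|-\re\phi=2(\im\psi)^2$, our goal is
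\begin{equation}\label{eq:goal}
\int_X|\psi|^2\lesssim D\,\cE.
\end{equation}

Call the points of $F^{-1}(P)$ vertices. For a vertex $v$, let $\nu$ be the local degree of $F$ at $v$, and let $m$ be $1$ if $v\in P$ and $0$ otherwise. If $\nu+m=2$, then $\psi$ is a holomorphic function of $\zeta$ near $v$, after unfolding the cone when $\nu=1$. Let $Z$ be the set of the remaining vertices. It is nonempty because $F$ is non-Euclidean. Let $\rho$ be the distance to $Z$. Primes denote derivatives in this proof.

{\bf Near $Z$.} We claim that there is a universal $r_0\in(0,1/4]$ such that
\begin{equation}\label{eq:nearZ}
|\psi|\le6\rho|\psi'|\qquad\text{wherever }0<\rho\le r_0.
\end{equation}
The open ball of radius $1$ about $v\in Z$ contains no other vertex. It has a coordinate $w$ ranging over the unit disk, with $\zeta=w^{\nu/2}$. Uniformize $X$ so that a point of $P\setminus\{v\}$ goes to $\infty$. On our ball, the uniformization is a univalent function $f(w)$, and $Q$ is a constant multiple of
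\[ \frac{f'(w)^2\,dw^2}{(f(w)-a_1)(f(w)-a_2)(f(w)-a_3)}. \]
Each $a_j$ is either $f(0)$ or a value omitted by $f$. By the Koebe distortion theorems \cite[Chapter 2]{Du}, each of
\[ \frac{wf''}{f'},\qquad \frac{wf'}{f-f(0)}-1,\qquad \frac{wf'}{f-a}\quad(a\text{ omitted}) \]
is $O(|w|/(1-|w|))$. Also $|w|/(1-|w|)\le1/\log(1/|w|)=\nu/(2\log(1/|\zeta|))$. Since $d\zeta^2$ is a constant multiple of $w^{\nu-2}dw^2$, we obtain
\[ \frac\zeta\psi\,\frac{d\psi}{d\zeta}=\frac{2-\nu-m}{\nu}+O\Bigl(\frac1{\log(1/|\zeta|)}\Bigr). \]
The first term has absolute value at least $1/3$ because $\nu+m\ne2$. This gives \eqref{eq:nearZ}.

{\bf An energy estimate.} Away from $Z$, the function $u=\im\psi$ is harmonic and defined up to sign, and $|\nabla u|=|\psi'|$. For $s>0$ let $\chi=\max\{\rho-s,0\}$. Integration by parts gives
\[ \int\chi^2|\nabla u|^2=-2\int\chi u\,\nabla\chi\cdot\nabla u\le2\Bigl(\int\chi^2|\nabla u|^2\Bigr)^{1/2}\cE^{1/2}. \]
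Letting $s\to0$, we find that
\begin{equation}\label{eq:energy}
\int_X\rho^2|\psi'|^2\le4\cE.
\end{equation}

{\bf Away from $Z$.} Suppose that $\rho(x)\ge r_0$. Let $s\mapsto x_s$ be a shortest path from $Z$ to $x$, with $\rho(x_s)=s$. For $s\ge r_0$, let $U_s$ be the ball of radius $r_0/2$ about $x_s$. It is the image of a Euclidean disk under a map which is at most two-to-one, and $\psi$ is holomorphic on that disk. Since $\rho\ge s/2$ on $U_s$, the mean value inequality gives
\[ s^2|\psi'(x_s)|^2\lesssim\int_{U_s}\rho^2|\psi'|^2. \]
A point $y$ lies in $U_s$ only if $|s-\rho(y)|<r_0/2$. So \eqref{eq:energy} yields
\[ |\psi'(x_{r_0})|^2\lesssim\cE,\qquad\int_{r_0}^{\rho(x)}s^2|\psi'(x_s)|^2\,ds\lesssim\cE. \]
By \eqref{eq:nearZ} and the Cauchy--Schwarz inequality,
\[ |\psi(x)|\le6r_0|\psi'(x_{r_0})|+\int_{r_0}^{\rho(x)}|\psi'(x_s)|\,ds\lesssim\cE^{1/2}. \]
Thus the region $\rho\ge r_0$ contributes $O(D\cE)$ to \eqref{eq:goal}. The rest contributes at most $144\,\cE$, by \eqref{eq:nearZ} and \eqref{eq:energy}. This proves Theorem \ref{thm:contract}.
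\end{proof}

\section{How degree controls the cusps}\label{sec:cusps}

\begin{lemma}[Linear depth distortion]\label{lem:depth}
For all $z\in\bbH$, we have $\dep(\sigma(z))\le W\dep(z)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least distance between two corners of the pillowcase of $z$, so that $\mu^2=\im z/\dep(z)$. A closed curve of length less than $\mu$ lies either in an embedded disk of radius $\mu/2$ containing no corner, or in the disk of radius $\mu$ about a corner. Each component of the preimage of such a disk is a disk with at most one point of $P$. So in the pulled back metric, which has area $2D\im z$, every essential nonperipheral curve has length at least $\mu$. Hence $2\ell_t(\sigma(z))\ge\mu^2/(2D\im z)$ for every cusp $t$, and $4D\le W$.
\end{proof}

\begin{lemma}[Normal form at a cusp]\label{lem:normal}
Let $t$ be a cusp and $k\ge1$. Use coordinates at $t$ in the domain and coordinates at $t_k$ in the range. If $t_k=\odot$, use coordinates at any cusp in the range. Then $\sigma^k(z)=\delta_k(t)z+h(z)$, where
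\begin{enumerate}
\item $h$ has a period $2n$ with $1\le n\le W^k$;
\item $\im h\ge0$ everywhere, and $\im h(z)\le W^k$ if $\im z\ge1$;
\item $|h(z_1)-h(z_2)|\le W^{2k}$ if $\im z_1,\im z_2\ge2$.
\end{enumerate}
In particular, $\delta_k(t)\,\ell_{t_k}(\sigma^k(z))\le\ell_t(z)$ whenever $t_k\ne\odot$.
\end{lemma}

\begin{proof}
Statement 1 is \eqref{eq:twist}. So $h$ is a function of $\omega=e^{\pi iz/n}$ on the punctured disk. Because $\im h>-\delta_k(t)\im z$, the function $e^{ih}$ has at worst a pole at $\omega=0$. Having a single-valued logarithm, it has neither a zero nor a pole there. So $h$ extends holomorphically to $\omega=0$, and the minimum principle gives $\im h\ge0$.

On the line $\im z=1$, Lemma \ref{lem:depth} gives $\im h\le\im\sigma^k\le W^k$. The maximum principle completes statement 2. It follows that $|h'|\le W^k$ on the line $\im z=2$, so any two values of $h$ on this line differ by at most $nW^k$. The maximum principle gives statement 3.
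\end{proof}

Let $I(\alpha,\beta)$ be the integral of $1-\|d\sigma\|$ along the geodesic from $\alpha$ to $\beta$.

\begin{lemma}[Loss of length]\label{lem:loss}
Let $\alpha,\beta\in\bbH\cup\overline\bbQ$ be distinct, with $\alpha',\beta'\ne\odot$, and let $z\in\bbH$. Then
\begin{gather}
b_{\alpha'}(\sigma(z))+\lambda(\alpha)\le b_\alpha(z)-I(z,\alpha),\label{eq:single}\\
\len{\alpha'}{\beta'}+\lambda(\alpha)+\lambda(\beta)\le\len\alpha\beta-I(\alpha,\beta).\label{eq:pair}
\end{gather}
\end{lemma}

\begin{proof}
For $y$ on the geodesic from $z$ to $\alpha$, we have $b_{\alpha'}(\sigma(y))+\lambda(\alpha)\le b_\alpha(y)$. This is Lemma \ref{lem:normal} if $\alpha$ is a cusp, and the Schwarz lemma otherwise. Also $d(\sigma(z),\sigma(y))\le d(z,y)-I(z,y)$. Add these inequalities and let $y\to\alpha$ to get \eqref{eq:single}. To get \eqref{eq:pair}, take $z$ on the geodesic from $\alpha$ to $\beta$ and add the two instances of \eqref{eq:single}.
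\end{proof}

By Theorem \ref{thm:contract}, there is $\eps\asymp1/D$ such that $1-\|d\sigma\|\ge\eps$ on the thick part. Hence:
\begin{equation}\label{eq:count}
\parbox{.82\linewidth}{the geodesic from $\alpha$ to $\beta$ has length at most $I(\alpha,\beta)/\eps$ in the thick part, and it meets at most $1+I(\alpha,\beta)/\eps$ of the horoballs $B_w$.}
\end{equation}

\begin{lemma}[The center]\label{lem:center}
\mbox{}
\begin{enumerate}
\item If $t_k=t$ and $\delta_k(t)\ge1$, then $t=o$.
\item If $o\in\bbH$, then $\dep(o)\le W^2$.
\item There is $\eps_0\asymp W^{-5}$, with $\eps_0\le1$, such that $I(\alpha,t)\ge\eps_0$ whenever $\alpha$ is the center or a cusp and $t\ne\alpha$ is a cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct cusps $s,t$ satisfy $I(s,t)\ge\eps$. If both are fixed by the $k$th iterate, then \eqref{eq:pair} gives $\delta_k(s)\delta_k(t)<1$. So at most one cusp satisfies the hypothesis of statement 1. If $t$ does, then so does $t'$. Thus $t'=t$ and $t$ is the unique obstruction.

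For statement 2, suppose that $Y=\dep(o)=1/\ell_w(o)\ge1$, and apply Lemma \ref{lem:normal} at $w$. If $w'=\odot$, then $Y\le W$. If $w'$ is a cusp other than $w$, then $1\le\ell_w(o)\ell_{w'}(o)\le W/Y^2$. If $w'=w$, then $\delta(w)<1$ and $Y/W\le(1-\delta(w))Y=\im h(o)\le W$.

Statement 3 has already been noted for two cusps. If $\alpha=o\in\bbH$, apply Theorem \ref{thm:contract} on the unit ball about $o$, where $\dep\lesssim W^2$.
\end{proof}

\section{Cusps of small period have small height}\label{sec:small}

The geodesic from $i$ to a periodic cusp is moved only a bounded distance by the return map. We show that this limits the length of each of its visits to a horoball. The number of visits is limited by \eqref{eq:count}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\alpha$ be either a cusp with $\alpha_k=\alpha$, or the center, in which case we take $k=1$. Put $r=k(\Delta+V)$. Suppose that $o$ is an obstruction with multiplier $1$ and that $\alpha\ne o$. We then replace $\alpha$ by a twist so that, in coordinates at $o$, the real parts of $\alpha$ and of the basepoint differ by at most $W$.

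Let $\gamma$ be the geodesic from $i$ to $\alpha$. Since $d(i,\sigma^k(i))\le k\Delta$, iterating \eqref{eq:single} gives
\[ I(i,\alpha)\le b_\alpha(i)-b_\alpha(\sigma^k(i))-\lambda_k(\alpha)\le r. \]
By \eqref{eq:count}, $\gamma$ has length $O(Dr)$ in the thick part and meets $O(Dr)$ horoballs. For $z\in\gamma$ we have $b_i(\sigma^k(z))\le b_i(z)+k\Delta$ and $b_\alpha(\sigma^k(z))\le b_\alpha(z)+kV$. So by Lemma \ref{lem:near},
\begin{equation}\label{eq:displace}
d(z,\sigma^k(z))\le r+2\qquad(z\in\gamma).
\end{equation}

Let $w\ne\alpha$ be a cusp such that $\gamma$ meets $B_w$, and use coordinates at $w$. The endpoints $z_1,z_2$ of $\gamma\cap B_w$ have imaginary parts in $[2,W^2]$. For an endpoint equal to $o$, this is Lemma \ref{lem:center}. Put $L=|z_1-z_2|$. The segment has length at most $2\log(1+L)$, and it contains a point $z_0$ with $\im z_0\ge L/2$. By \eqref{eq:displace},
\[ \ell_w(\sigma^k(z_0))\le2e^{r+2}/L. \]
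We claim that $L\le e^{O(r)}$. There are four cases, and we use Lemma \ref{lem:normal} in the first three.
\begin{itemize}
\item Suppose that $w_k=\odot$. Then $\ell_w(\sigma^k(z_0))\ge W^{-k}$, so $L\le2e^{r+2}W^k$.
\item Suppose that $w_k$ is a cusp other than $w$. Then $\ell_{w_k}(\sigma^k(z_0))\le2W^k/L$. Since $\ell_w\ell_{w_k}\ge1$, we get $L^2\le4e^{r+2}W^k$.
\item Suppose that $w_k=w$ and $\delta_k(w)\ne1$. By \eqref{eq:displace}, $|\sigma^k(z_j)-z_j|\le W^2e^{r+2}$ for $j=1,2$. Subtracting, we get
\[ W^{-k}L\le|\delta_k(w)-1|L\le2W^2e^{r+2}+W^{2k}. \]
\item Suppose that $w_k=w$ and $\delta_k(w)=1$. By Lemma \ref{lem:center}, $w=o$ is an obstruction with multiplier $1$. Our choice of twist confines $\gamma$ to a vertical strip of width $W$, and $\im z_1=\im z_2=2$. So $L\le W$.
\end{itemize}
Thus each such visit has length $O(r)$. Now $\len i\alpha$ is at most the length of $\gamma$, with $\gamma\cap B_\alpha$ removed if $\alpha$ is a cusp. Hence $\len i\alpha\lesssim Dr^2$. This proves Theorem \ref{thm:small}.
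\end{proof}

\section{Orbits are attracted to the center}\label{sec:attract}

For a cusp $u\ne o$, write $E(u)=\len ou$. Lemma \ref{lem:center} gives $E(u)\ge-2V$. If $u'\notin\{\odot,o\}$, then \eqref{eq:pair} gives
\begin{equation}\label{eq:step}
E(u')\le E(u)+V-I(o,u).
\end{equation}

Let $\gamma_u$ be the part of the geodesic from $o$ to $u$ which lies outside $B_u$, and also outside $B_o$ if $o$ is a cusp. Its length is at least $E(u)$, and it is $E(u)+O(1)$ if $\gamma_u$ is nonempty. An \emph{excursion} of $\gamma_u$ at $w$ is a nonempty intersection $\gamma_u\cap B_w$. Its \emph{size} $a$ is the maximum of $-\log\ell_w$ on it. Its length is at most $2a+O(1)$. Suppose that $a>2V$. By Lemma \ref{lem:center}, in coordinates at $w$ the excursion contains the top of a semicircle of radius $e^a$, and it descends to imaginary part $W^2$ on both sides. Its length is then $2a+O(V)$.

The next lemma says that $E$ can fail to decrease only if much of the length lies outside the large excursions.

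\begin{lemma}[Large excursions persist]\label{lem:persist}
There is a universal constant $A_1\ge4$ with the following property. Let $k\ge1$, and suppose that $u_k\notin\{\odot,o\}$ and $E(u_k)\ge E(u)-k$. Let $w^1,\dots,w^m$, with $m\ge1$, be distinct cusps at which $\gamma_u$ has excursions of sizes $a_1,\dots,a_m\ge A_1kV$.
\begin{enumerate}
\item The $w^j_k$ are distinct cusps, and $\gamma_{u_k}$ has an excursion of size $a_j+\lambda_k(w^j)+O(1)$ at $w^j_k$.
\item Let $R$ and $R'$ be the lengths of $\gamma_u$ and $\gamma_{u_k}$ outside these $m$ excursions. Then
\[ E(u_k)\le E(u)-2\eps_0k+R+R'+O(mV). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(s)$ and $\tilde g(s)$ be the geodesics from $o$ to $u$ and to $u_k$, both parametrized by $s=b_o$. By \eqref{eq:single}, the point $x=\sigma^k(g(s))$ satisfies $b_o(x)\le s$ and
\[ b_{u_k}(x)\le E(u)-s+kV\le b_{u_k}(\tilde g(s))+k+kV. \]
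So Lemma \ref{lem:near} gives
\begin{equation}\label{eq:follow}
d\bigl(\sigma^k(g(s)),\tilde g(s)\bigr)\le3kV.
\end{equation}

Fix $w=w^j$ and $a=a_j$, and use the coordinates of Lemma \ref{lem:normal}. Let $z_1=g(s_1)$ and $z_2=g(s_2)$, with $s_1<s_2$, be the two points with imaginary part $W^2$. Then $|z_1-z_2|\asymp e^a$ and $s_2-s_1=2a+O(V)$. By \eqref{eq:follow},
\[ d(\sigma^k(z_1),\sigma^k(z_2))\ge2a-O(kV). \]
If $w_k=\odot$, then $\sigma^k$ has a period at most $2W^k$, so this distance is $O(kV)$. That is impossible when $A_1$ is large. Hence $w_k$ is a cusp.

By Lemma \ref{lem:normal} and \eqref{eq:follow}, the points $\tilde g(s_1)$ and $\tilde g(s_2)$ have imaginary parts at most $e^{O(kV)}$, and
\[ \bigl|\tilde g(s_2)-\tilde g(s_1)-\delta_k(w)(z_2-z_1)\bigr|\le e^{O(kV)}. \]
For large $A_1$, these errors are negligible compared with $\delta_k(w)e^a$. So $\tilde g$ lies on a semicircle of radius $\asymp\delta_k(w)e^a$, whose top has parameter in $(s_1,s_2)$. In particular $w_k\ne o,u_k$, and $\gamma_{u_k}$ has an excursion of the stated size. The intervals $(s_1,s_2)$ belonging to different $j$ are disjoint, and $\ell_{w_k}$ has only one minimum along $\tilde g$. Thus the $w^j_k$ are distinct. This proves statement 1.

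Number the $w^j$ in order along $\gamma_u$. Let $R_0,\dots,R_m$ be the lengths of the gaps before, between and after their excursions, so that $R=\sum R_j$. Then $\len o{w^1}\le R_0$ and $\len{w^j}{w^{j+1}}\le R_j$. By statement 1, $\len o{w^1_k}\ge-2V$ and $\len{w^j_k}{w^{j+1}_k}\ge0$. Applying \eqref{eq:pair} $k$ times, and using Lemma \ref{lem:center} and $\lambda(o)\ge0$, we obtain
\[ \lambda_k(w^1)\le R_0+2V-\eps_0k,\qquad\lambda_k(w^j)+\lambda_k(w^{j+1})\le R_j-\eps_0k. \]
If $m$ is even, add the second inequality over odd $j$. If $m$ is odd, add the first inequality and the second over even $j$. In either case
\[ \sum_{j=1}^m\lambda_k(w^j)\le R+2V-\eps_0k. \]
Statement 2 follows from this and the two length formulas
\begin{align*}
E(u)&=R+2\sum a_j+O(mV),\\
E(u_k)&=R'+2\sum a_j+2\sum\lambda_k(w^j)+O(mV).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attract}]
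Consider an orbit segment $u_0,\dots,u_N$ which avoids $\odot$ and $o$, and put $E_j=E(u_j)$. Let $J=1+\lceil2V/\eps\rceil$, so that $J\lesssim DV$. By \eqref{eq:step} and \eqref{eq:count},
\begin{equation}\label{eq:few}
\parbox{.82\linewidth}{if $E_{j+1}\ge E_j-1$, then $\gamma_{u_j}$ has at most $J$ excursions and has length at most $J$ in the thick part.}
\end{equation}
Let $A_2$ be a large universal constant. For $1\le r\le J+1$ put
\[ \Theta=\Bigl\lceil\frac{A_2JV}{\eps_0}\Bigr\rceil,\qquad k_r=\Theta^{2(J+1-r)},\qquad\eta_r=\frac{r\eps_0}{J+1}. \]
Call a time $j$ \emph{$r$-minimal} if $j\le N-2k_r$ and
\[ E_l+\eta_rl\ge E_j+\eta_rj\qquad\text{for }j\le l\le N. \]
Since $\eta_r\le\eps_0\le1$, statement \eqref{eq:few} applies at every such time. For $r\le J$, an $r$-minimal time is also $(r+1)$-minimal. Let $(*_r)$ be the following assertion: for some $r$-minimal time $j$, the segment $\gamma_{u_j}$ has at least $r$ excursions of size at least $A_1Vk_r$.

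{\bf Passing to the next scale.} We show that $(*_r)$ implies $(*_{r+1})$ for $r\le J$. Take $j$ and $r$ excursions as in $(*_r)$. Put $\kappa=k_r/\Theta=\Theta k_{r+1}$. Let $l$ minimize $E_l+\eta_{r+1}l$ over $j+\kappa\le l\le N$, and put $k=l-j\ge\kappa$. By the $r$-minimality of $j$, the choice of $l$, and \eqref{eq:step},
\[ E_j+(\eta_{r+1}-\eta_r)k\le E_l+\eta_{r+1}k\le E_{j+\kappa}+\eta_{r+1}\kappa\le E_j+2V\kappa. \]
Hence $k\le2V(J+1)\kappa/\eps_0\le k_r$. It follows that $l\le N-k_r\le N-2k_{r+1}$. So both $j$ and $l$ are $(r+1)$-minimal.

We have $E_l\ge E_j-\eps_0k$, so Lemma \ref{lem:persist} applies to $u_j$ and our $r$ excursions. They persist to time $l$, where their sizes are at least $(A_1-1)Vk_r-O(1)\ge A_1Vk_{r+1}$. Moreover
\[ R+R'\ge\eps_0k-O(JV)\ge(A_2-O(1))\,JVk_{r+1}. \]
One of $R$ and $R'$ is at least half of this. By \eqref{eq:few}, it is made up of length at most $J$ in the thick part, together with at most $J$ further excursions. If $A_2$ is large compared with $A_1$, then one of these has size at least $A_1Vk_{r+1}$. So $(*_{r+1})$ holds, at time $j$ or at time $l$.

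{\bf Minimal times.} Assertion $(*_{J+1})$ contradicts \eqref{eq:few}. Therefore $(*_1)$ is false. So at a $1$-minimal time $j$, all excursions have size less than $A_1Vk_1$. By \eqref{eq:few} again, $E_j\le M_0$ for a number $M_0\asymp JVk_1$.

{\bf Conclusion.} Put $\eta=\eta_1$. Suppose first that $E_j>M_0$ for all $0\le j\le N$. Let $j$ minimize $E_j+\eta j$ over this range. It is not $1$-minimal, so $j>N-2k_1$. By \eqref{eq:step},
\begin{equation}\label{eq:decay}
E_N\le E_j+2k_1V\le E_0-\eta j+2k_1V\le E_0-\eta N+4k_1V.
\end{equation}
Otherwise let $j$ be the last time with $E_j\le M_0$. If $j<N$, apply \eqref{eq:decay} to the segment $u_{j+1},\dots,u_N$. Whether or not $j<N$, we get
\[ E_N\le M:=M_0+V+4k_1V. \]
Thus $E_N\le\max\{E_0-\eta N,0\}+M$ in all cases.

Finally, $\eta=\eps_0/(J+1)\gtrsim W^{-7}$. Since $\log\Theta\lesssim V$, we also have $\log M\lesssim J\log\Theta\lesssim DV^2$. This proves Theorem \ref{thm:attract}, and so completes the proof of Theorem \ref{thm:main}.
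\end{proof}

\end{document}
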